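\documentclass[leqno,12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}

\title[R\'edei bijections on arbitrary subgroups]{R\'edei function bijections on arbitrary subgroups of $\F_q^*$, and the permutation polynomials they induce}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Zieve built permutation polynomials over $\F_{Q^2}$ out of R\'edei functions which permute the $(Q+1)$-th roots of unity. We find all permutation polynomials, over every finite field, which come in this way from a degree-$n$ R\'edei function on a multiplicative subgroup of any order $k\ge 400n^2$. This is deduced from a description, in every characteristic, of all degree-$n$ rational functions which map such a subgroup into itself. In that description the exponent $2$ is best possible.
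\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over $\F_q$ is an element of $\F_q[x]$ which acts bijectively on $\F_q$. When $q-1=dk$, the bijectivity of $x^rh(x^d)$ is governed by the action of $x^rh(x)^d$ on the group $\mu_k$ of $k$-th roots of unity (see Lemma~\ref{crit}). Zieve \cite[Thms.~1.1 and 1.2]{Z} took $q=Q^2$ and $k=Q+1$, and chose $h$ so that this action is given by a R\'edei function. This gave two classes of permutation polynomials, which Ding and Zieve \cite{DZ} later enlarged. In those papers both the subgroup and the shape of the coefficients are prescribed. Here the field, the subgroup and the coefficients are all arbitrary, and we find everything the construction yields once the subgroup is large compared to the degree.

Let $K$ be an algebraic closure of $\F_p$. A \emph{generalized R\'edei function} is a function $\ell_2^{-1}\circ x^n\circ\ell_1$ with $n>0$ and with $\ell_1,\ell_2\in K(x)$ of degree one. It is a \emph{R\'edei function} if $\ell_1=\ell_2$. Throughout, $Q>1$ is a power of $p$, and $\eps,\tau\in\{1,-1\}$. Put
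\[
\Omega_1:=\F_Q\cup\{\infty\}\quad\text{ and }\quad\Omega_{-1}:=\mu_{Q+1},
\]
so that $\Omega_\eps$ is the set of fixed points of $x^{\eps Q}$. A generalized R\'edei function has \emph{type} $(Q,\eps,\tau)$ if $\ell_1$ and $\ell_2$ can both be chosen to map $\Omega_\eps$ onto $\Omega_\tau$. Such degree-one maps can be read off from \cite[Lemmas~2.1 and 3.1]{Z}. A \emph{monomial} is a function $cx^s$ with $c\in K^*$ and $s\in\Z$. For any other nonzero $g\in K(x)$, let $M(g)$ be the largest multiplicity of a zero or pole of $g$ in $K^*$.

\begin{thm}\label{redei}
Let $q$ be a power of $p$, write $q-1=dk$, and let $f(x):=x^rh(x^d)$ with $r>0$ and $h\in\F_q[x]$. Suppose that $x^rh(x)^d$ agrees on $\mu_k$ with a non-monomial generalized R\'edei function $G$ of degree $n$, where $p\nmid n$ and $k\ge 400n^2M(G)$. Then $f$ permutes\/ $\F_q$ if and only if $\gcd(r,d)=1$ and one of the following holds for some $Q$ and $\tau$:
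\begin{enumerate}
\item $k=Q+1$, $G$ has type $(Q,-1,\tau)$, and $\gcd(n,Q-\tau)=1$.
\item $k=Q-1$, $G$ has type $(Q,1,\tau)$ and permutes $\{0,\infty\}$, and $\gcd(n,Q-\tau)=1$.
\item $Q$ is odd, $k\in\{2Q-2,2Q+2\}$, $\gcd(n,Q^2-1)=1$, and
\[
G=v\cdot\left(\frac{(x+u)^n+(x-u)^n}{(x+u)^n-(x-u)^n}\right)^{\pm1}\quad\text{with } u,v\in\mu_k.
\]
\item $Q$ is odd, $k=(Q+1)/2$, $n$ is even, $\gcd(n/2,k)=1$, and
\[
G=v\cdot\left(u\,\frac{x-u}{x+u}\right)^n\quad\text{with } u^{Q+1}=-1\text{ and }v\in\mu_k.
\]
\end{enumerate}
The ``if'' implication needs neither $p\nmid n$ nor the bound on $k$.
\end{thm}

The permutation polynomials in \cite[Thms.~1.1 and 1.2]{Z} and \cite{DZ} belong to case (1) with $q=Q^2$, the two classes corresponding to the two values of $\tau$. The assumption $p\nmid n$ is harmless: a generalized R\'edei function of degree $pn$ is the $p$-th power of one of degree $n$, and $x^p$ permutes $\mu_k$. Under this assumption $M(G)$ is $1$ or $n$. It is $1$ for every R\'edei function and for the functions used in \cite{DZ}, so for these the bound is just $k\ge400n^2$. By interpolation, each $G$ in the list gives permutation polynomials over every $\F_q$ which contains $\mu_k$.

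We deduce Theorem~\ref{redei} from a result about arbitrary rational functions. Call $S(x^l)^b$ \emph{elementary} for $k$ if $b,l$ are coprime positive integers and $S\in K(x)^*$ satisfies, for some $Q$ and $\eps$,
\begin{equation}\label{elem}
bk=l(Q-\eps)\quad\text{ and }\quad S(x^{\eps Q})=S(x)^{\eps Q}.
\end{equation}
For $\eps=1$ the second condition says that $S\in\F_Q(x)$. An elementary function maps $\mu_k$ into $\mu_k\cup\{0,\infty\}$, since $x^l$ maps $\mu_k$ into $\Omega_\eps$ and $S$ preserves $\Omega_\eps$. In low degree there is no other way to preserve $\mu_k$.

\begin{thm}\label{general}
Let $g:=x^aA/B$, where $a\in\Z$ and $A,B\in K[x]$ are coprime, have nonzero constant terms, and have degree at most $n$. Let $m\ge1$ be the number of distinct roots of $AB$. If $p\nmid k$, $k\ge200mn$ and $g(\mu_k)\subseteq\mu_k$, then
\[
g=cx^s\prod_{j=1}^t S_j(x^{l_j})^{b_j},
\]
where $c\in\mu_k$, $s\in\Z$, and each $S_j(x^{l_j})^{b_j}$ is elementary for $k$ with $b_jl_j\le6n$. If in addition $k>32m^2M(g)$, then we can take $t=1$.
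\end{thm}

The bounds do not depend on $p$ or $a$, and both are optimal up to constant factors. The theorem reduces low-degree permutations of any subgroup to the two subgroups $\F_Q^*$ and $\mu_{Q+1}$.

\begin{cor}\label{perms}
Let $g\in K(x)$ be a non-monomial of degree $n>0$, and let $k\ge400n^2M(g)$ be coprime to $p$. Then $g$ permutes $\mu_k$ if and only if $g=cx^sS(x^l)^b$, where $c\in\mu_k$, $\gcd(s,l)=1$, the function $S(x^l)^b$ is elementary as in \eqref{elem}, and $x^sS(x^b)^l$ induces a permutation of $\mu_{Q-\eps}/\mu_b$. If $M(g)=1$ then $b=1$.
\end{cor}

Here are some explicit polynomials coming from cases (3) and (4).

\begin{cor}\label{explicit}
Let $Q$ be odd, and let $n$ and $r$ be positive integers.
\begin{enumerate}
\item If $n$ is odd and $r\equiv n\pmod{2Q+2}$, then
\[
x^r\bigl((x^{(Q-1)/2}+1)^n-(x^{(Q-1)/2}-1)^n\bigr)^2
\]
permutes\/ $\F_{Q^2}$ if and only if $\gcd(r,Q-1)=\gcd(n,Q^2-1)=1$.
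\item If $u^{Q+1}=-1$ and $r\equiv2n\pmod{(Q+1)/2}$, then
\[
x^r(x^{2Q-2}+u)^n
\]
permutes\/ $\F_{Q^2}$ if and only if $\gcd(r,Q-1)=\gcd(n,(Q+1)/2)=1$.
\end{enumerate}
\end{cor}

The case $n=1$ of the second item is due to Tang and Fan \cite[Thm.~1.2]{TF}, and the degree-two bijection behind case (4) appears in their proof. The functions in case (3) go back to R\'edei \cite{R}. What is new in Theorem~\ref{redei} is above all that the list is complete. Other extensions of Zieve's theorems, again with prescribed subgroups, appear in \cite{BMQ,FFLW}.

Our starting point is Stepanov's method, which Heath-Brown and Konyagin \cite{HK} applied to multiplicative subgroups; see also \cite{GV}. The earlier result closest to Theorem~\ref{general} is the bound of Corvaja and Zannier \cite{CZ} for greatest common divisors. It shows that no non-monomial of degree $n$ preserves $\mu_k$ when $n^2\ll k<p/(12n)$, but it gives nothing for larger $k$, where all the examples lie. We force the auxiliary polynomial to vanish identically and then analyze the resulting identity. Cochrane, Cochrane and Spencer \cite{CCS} used such a reversal of Stepanov's method to estimate sumsets.

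Section~2 contains the proof of Theorem~\ref{general}, Section~3 that of Theorem~\ref{redei}, and Section~4 those of the corollaries. In Section~5 we show that the bounds in Theorem~\ref{general} have the right order of magnitude. We do not know whether the same is true of the bound in Theorem~\ref{redei}.

%##################################################################

\section{Proof of Theorem~\ref{general}}

The notation and hypotheses of the first assertion of Theorem~\ref{general} are in force throughout this section. Since $m\le2n$, we have $k\ge100m^2$. Put $R:=A/B$, so that $R(\mu_k)\subseteq\mu_k$, and write $\omega(\alpha):=\ord_\alpha R$ for $\alpha\in K^*$. The first step is to express $R^k$ economically in terms of $x$ and $x^k$.

\begin{lemma}\label{aux}
There are coprime $F_0,F_1\in K[x,y]$, of degree at most $4mn$ in $x$ and at most $3n$ in $y$, such that $F:=F_0/F_1$ satisfies
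\[
F(x,x^k)=R(x)^k\quad\text{ and }\quad F(x,1)=1.
\]
\end{lemma}

\begin{proof}
Let $E(z)$ be the product of the $m$ polynomials $z-\alpha$ with $\omega(\alpha)\ne0$. In $K(z)[[w]]$ we have
\[
W(z,w):=\left(\frac{R(z+zw)}{R(z)}\right)^k=\prod_\alpha\Bigl(1+\frac{zw}{z-\alpha}\Bigr)^{k\omega(\alpha)}.
\]
So the coefficient of $w^i$ in $W$, multiplied by $E^i$, is a polynomial of degree at most $mi$. Take $F_0,F_1$ with undetermined coefficients, subject to the stated degree bounds, and put
\[
\Psi(z,w):=F_0\bigl(z+zw,(1+w)^k\bigr)-F_1\bigl(z+zw,(1+w)^k\bigr)W(z,w).
\]
The coefficient of $w^i$ in $\Psi$, multiplied by $E^i$, is a polynomial of degree at most $4mn+mi$. Hence the congruence $\Psi\equiv0\pmod{w^{4n+1}}$ amounts to at most
\[
\sum_{i=0}^{4n}(4mn+mi+1)=24mn^2+6mn+4n+1
\]
homogeneous linear equations. There are $2(4mn+1)(3n+1)=24mn^2+8mn+6n+2$ unknowns, so there is a solution $(F_0,F_1)\ne(0,0)$.

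Let $\Phi(x):=B^kF_0(x,x^k)-A^kF_1(x,x^k)$. For $\zeta\in\mu_k$ we have $E(\zeta)\ne0$ and $R(\zeta)^k=1$, whence $\Phi(\zeta+\zeta w)=B(\zeta+\zeta w)^k\,\Psi(\zeta,w)$. Thus $\Phi$ vanishes to order at least $4n+1$ at each point of $\mu_k$. As $\deg\Phi\le4nk+4mn<(4n+1)k$, it follows that $\Phi=0$.

The substitution $y=x^k$ is injective on polynomials of $x$-degree less than $k$. Therefore $F_0$ and $F_1$ are both nonzero, and the identity $\Phi=0$ persists after we divide them by their greatest common divisor. Then $F(x,x^k)=R^k$. Also $F_0(x,1)-F_1(x,1)$ vanishes on $\mu_k$ and has degree less than $k$, so it is zero. Since $y-1$ does not divide both $F_0$ and $F_1$, we get $F(x,1)=1$.
\end{proof}

The function $R^k$ has few distinct zeros and poles. The next lemma converts this into information about the factors of $F$. Fix primitive $k$-th roots of unity $\theta,\theta'$. The substitution $(X,Y)\mapsto(\theta X,\theta'Y)$ permutes the irreducible elements of $K[X,Y]$ other than $X$ and $Y$, taken up to scalars. A \emph{block} for $(\theta,\theta')$ is the product of the members of one orbit.

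\begin{lemma}\label{blocks}
Let $U=\prod_iC_i^{e_i}$, where the $C_i$ are pairwise coprime blocks for $(\theta,\theta')$ and the $e_i$ are nonzero integers with $\sum_i|e_i|\deg_YC_i\le k/8$. Suppose that $U(X,1)$ has at most $m'$ distinct zeros and poles in $K^*$. Then
\begin{enumerate}
\item $\prod_iC_i(X,1)$ has at most $2m'$ distinct roots, and
\item for each $i$ there is a power $P_i\ge1$ of $p$ such that the irreducible factors of $C_i$ lie in $K[X^{P_i},Y]$ and $\deg_XC_i\le2m'P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_i(\theta X,\theta'Y)$ is a scalar multiple of $C_i$ and $\deg_YC_i<k$, no two terms of $C_i$ have the same degree in $X$. Hence $C_i$ involves $X$, and $C_i(X,1)$ has degree $\deg_XC_i$ and a nonzero constant term. Let $P_i$ be the largest power of $p$ such that one, and hence each, irreducible factor of $C_i$ lies in $K[X^{P_i},Y]$. Viewed as a polynomial in $X$ over $K(Y)$, the block $C_i$ then has all its roots of multiplicity exactly $P_i$.

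Let $L_i$ be the largest power of $p$ dividing $e_iP_i$. For each value $L$ taken by the $L_i$, define $H_L\in K[X,Y]$ by
\[
H_L(X^L,Y)=\prod_{i\,:\,L_i=L}C_i^{L/P_i}.
\]
Then $H_L$ is separable in $X$, and $\sum_L\deg_YH_L\le k/8$. Put $N_L:=\deg_XH_L$ and $N:=\max_LN_L$. Define $\Delta_L$ so that $H_L(X,1)$ has $N_L-\Delta_L$ distinct roots.

For $\zeta\in\mu_k$, the polynomial $H_L(X,\zeta)$ arises from $H_L(X,1)$ by scaling the variable and multiplying by a constant. So it shares a factor of degree at least $\Delta_L$ with its derivative. Thus the Sylvester matrix of $H_L$ and $\partial H_L/\partial X$, which has size $2N_L-1$, has corank at least $\Delta_L$ at $Y=\zeta$. Its determinant is therefore a nonzero polynomial in $Y$ divisible by $(Y^k-1)^{\Delta_L}$. This gives $k\Delta_L\le2N_L\deg_YH_L$, whence
\[
\sum_L\Delta_L\le N/4.
\]

Let $Z\subset K^*$ be the set of roots of $\prod_iC_i(X,1)$, and pick $\alpha\in Z$. Write $\ord_\alpha C_i(X,1)=P_io_i$ with integers $o_i\ge0$. Then
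\[
\ord_\alpha U(X,1)=\sum_ie_iP_io_i\quad\text{ and }\quad\ord_{\alpha^L}H_L(X,1)=\sum_{i\,:\,L_i=L}o_i.
\]
Let $L$ be the least $L_i$ for which $o_i>0$. If $\alpha^L$ is a simple root of $H_L(X,1)$, then exactly one term of the first sum is not divisible by $pL$, so $\alpha$ is a zero or pole of $U(X,1)$. Each $H_L(X,1)$ has at most $\Delta_L$ multiple roots, so $|Z|\le m'+N/4$. Finally, $N_L\le|Z|+\Delta_L\le m'+N/2$ for every $L$. Hence $N\le2m'$ and $|Z|\le2m'$. As $\deg_XC_i\le P_iN_{L_i}$, both assertions follow.
\end{proof}

Applying this lemma once in each variable shows that the factors of $F$ are binomials.

\begin{lemma}\label{binom}
Let $C$ be an irreducible factor of $F_0F_1$ with $C\notin K[x]$ and $y\nmid C$. Then $C$ is a monomial in $x$ times $x^ay^b-\gamma$, where $\gamma\in K^*$, $b>0$, $\gcd(a,b)=1$, $|a|\le4m$, and
\[
a+bk=lQ\quad\text{ for some $Q$ and some $l$ with $p\nmid l$ and $0<l\le2m$.}
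\]
\end{lemma}

\begin{proof}
The map $(X,Y)\mapsto(x,y)=(XY,X^k)$ is the quotient of $(K^*)^2$ by the free action $(X,Y)\mapsto(\zeta X,\zeta^{-1}Y)$ of $\mu_k$, and it is unramified because $p\nmid k$. For each irreducible factor $C$ of $F_0F_1$ other than $x$ and $y$, let $C^\sharp$ be $C(XY,X^k)$ with all factors $X$ and $Y$ removed. Then the $C^\sharp$ are pairwise coprime blocks for $(\theta,\theta^{-1})$, and in particular they are squarefree. Moreover $\deg_YC^\sharp=\deg_xC$.

Let $e_C$ be the exponent of $C$ in $F$, and put $U:=\prod_C(C^\sharp)^{e_C}$. Then $\sum|e_C|\deg_YC^\sharp\le8mn\le k/8$, and $U(X,1)$ is a monomial times $R(X)^k$. So Lemma~\ref{blocks} applies with $m'=m$. By its first part, at most $2m$ of the $C$ lie in $K[x]$. Let $\mathcal C$ be the set of the remaining $C$, which we may assume is nonempty. For $C\in\mathcal C$ we have $\deg_XC^\sharp\ge k-4mn$, so the power $P_C$ given by the second part satisfies
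\[
P_C\ge\frac{k-4mn}{2m}>1.
\]

Let $P$ be the least of these $P_C$, and write $C^\sharp=\widehat C(X^P,Y)$ for $C\in\mathcal C$. The $\widehat C$ are pairwise coprime blocks for $(\theta^P,\theta^{-1})$, and
\[
\sum_{C\in\mathcal C}|e_C|\deg_X\widehat C\le\frac{8mn+6nk}{P}\le\frac{2m(8mn+6nk)}{k-4mn}\le13mn\le\frac k8.
\]
Since $F(Y,1)=1$, the product $\prod_{C\in\mathcal C}\widehat C(1,Y)^{e_C}$ is a monomial times $\prod_{C\notin\mathcal C}C(Y)^{-e_C}$. It therefore has at most $2m$ distinct zeros and poles in $K^*$. Apply Lemma~\ref{blocks} with $X$ and $Y$ interchanged and with $m'=2m$. For each $C\in\mathcal C$ we get a power $P'$ of $p$ such that $\widehat C\in K[X,Y^{P'}]$ and $\deg_Y\widehat C\le4mP'$. If $P'>1$ then $C^\sharp$ lies in $K[X^p,Y^p]$, which is impossible for a nonconstant squarefree polynomial. Hence $\deg_YC^\sharp\le4m$.

The terms of $C^\sharp$ are thus scalar multiples of $X^{P_Ci}Y^j$ with $0\le i\le2m$ and $0\le j\le4m$, where $P_Ci-j$ is constant modulo $k$. For any three of these points $(i,j)$, twice the area of the triangle they span is a multiple of $k$, and is at most $8m^2<k$. So the points are collinear, and the same then holds for the exponent pairs of $C$. Since $C$ is irreducible, it is a monomial in $x$ times $x^ay^b-\gamma$, with $b>0$ and $\gcd(a,b)=1$. Finally $|a|=\deg_YC^\sharp\le4m$, and $a+bk=\deg_XC^\sharp$ is a multiple of $P_C$ which is at most $2mP_C$.
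\end{proof}

It remains to compare zeros and poles. For a finitely supported function $\phi\colon K^*\to\mathbb Q$ we write $\|\phi\|:=\sum_\alpha|\phi(\alpha)|$.

\begin{proof}[Proof of Theorem~\ref{general}]
Grouping the factors in Lemma~\ref{binom} according to $(a,b)$, we can write
\[
F=V(x)\,y^{i_0}\prod_{j=1}^t\Theta_j(x^{a_j}y^{b_j}).
\]
Here $V$ and the $\Theta_j$ are rational functions in one variable, no $\Theta_j$ is a monomial, the pairs $(a_j,b_j)$ are distinct, and $a_j+b_jk=l_jQ_j$ as in the lemma. This equation and $\gcd(a_j,b_j)=1$ imply that $p\nmid a_j$ and $\gcd(b_j,l_j)=1$. Order the factors so that $Q_1\le\dots\le Q_t$. For $\alpha\in K^*$ put
\[
\phi_j(\alpha):=\ord_\alpha\Theta_j,\qquad\Lambda_j(\alpha):=\frac{\phi_j(\alpha^{l_jQ_j})}{l_j},\qquad\Gamma_j(\alpha):=\phi_j(\alpha^{a_j}).
\]
Then $\|\Lambda_j\|=\|\phi_j\|$ and $\|\Gamma_j\|=|a_j|\,\|\phi_j\|$. The degree bounds in Lemma~\ref{aux} give
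\[
\sum_jb_j\|\phi_j\|\le6n\quad\text{ and }\quad\sum_j|a_j|\,\|\phi_j\|\le8mn.
\]
Taking orders in $R^k=F(x,x^k)/F(x,1)$ yields $k\omega=\sum_j(l_jQ_j\Lambda_j-\Gamma_j)$, so that $t\ge1$. We rewrite this as
\begin{equation}\label{error}
\mathcal E:=\omega-\sum_jb_j\Lambda_j=\frac1k\sum_j(a_j\Lambda_j-\Gamma_j),
\end{equation}
and note that $\|\mathcal E\|\le16mn/k<1/2$.

\smallskip
\emph{Step 1: different factors overlap very little.} For $i<j$ put
\[
\delta_{ij}:=\frac{|a_ib_j-a_jb_i|}{Q_i}=\Bigl|l_ib_j-l_jb_i\frac{Q_j}{Q_i}\Bigr|.
\]
This is a positive integer divisible by both $\gcd(a_i,a_j)$ and $\gcd(l_i,l_j)$. From $Q_i\ge b_ik/(2l_i)$ we get $|a_j|b_i/Q_i\le16m^2/k<1/2$, and hence
\begin{equation}\label{delta}
1\le\delta_{ij}\le\frac{2|a_i|b_j}{Q_i}\le\frac{4|a_i|l_ib_j}{k}.
\end{equation}
Since $\max(|a_i|,l_i)\le4m$, it follows that
\begin{equation}\label{overlap}
\sum_{j>i}\delta_{ij}\|\phi_j\|\le\frac{24n|a_i|l_i}{k}<\frac12\min(|a_i|,l_i).
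\end{equation}
The support of $\Lambda_j$ consists of at most $\|\phi_j\|$ cosets of $\mu_{l_j}$, and each of these meets a coset of $\mu_{l_i}$ in at most $\delta_{ij}$ points. So \eqref{overlap} shows:
\begin{itemize}
\item[$(*)$] at more than half of the points of any coset of $\mu_{l_i}$, we have $\Lambda_j=0$ for all $j>i$.
\end{itemize}

\smallskip
\emph{Step 2: each $\Lambda_j$ is integer-valued.} Otherwise let $i$ be the least index for which this fails. Pick a coset of $\mu_{l_i}$ on which the constant value of $\Lambda_i$ is not an integer. At the points of this coset described in $(*)$ we have $\mathcal E\equiv-b_i\Lambda_i\pmod\Z$. Since $\gcd(b_i,l_i)=1$, this gives $|\mathcal E|\ge1/l_i$ at more than $l_i/2$ points, contrary to $\|\mathcal E\|<1/2$.

Thus $l_j$ divides every value of $\phi_j$, and in particular $b_jl_j\le6n$. Moreover $\mathcal E$ is integer-valued, so $\mathcal E=0$. By \eqref{error},
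\begin{equation}\label{exact}
\omega=\sum_jb_j\Lambda_j\quad\text{ and }\quad\sum_j(a_j\Lambda_j-\Gamma_j)=0.
\end{equation}

\smallskip
\emph{Step 3: $|a_i|=l_i$ and $a_i\Lambda_i=\Gamma_i$ for each $i$.} Assume this for all smaller indices. Pick $\gamma\in K^*$, and let $\Sigma$ be the set of the $|a_i|$ solutions of $\alpha^{a_i}=\gamma$. For $j>i$, the support of $\Gamma_j$ meets $\Sigma$ in at most $\delta_{ij}\|\phi_j\|$ points, and by Step~2 the support of $\Lambda_j$ has at most $\|\phi_j\|$ points. By \eqref{overlap}, some $\alpha\in\Sigma$ avoids all these supports. At this point \eqref{exact} gives $a_i\Lambda_i(\alpha)=\Gamma_i(\alpha)$, that is,
\[
\phi_i(\alpha^{l_iQ_i})=\frac{l_i}{a_i}\,\phi_i(\gamma).
\]
So multiplication by $l_i/a_i$ preserves the finite nonempty set of nonzero values of $\phi_i$. Hence $a_i=\eps_il_i$ with $\eps_i=\pm1$. Now $\Lambda_i$ and $\Gamma_i$ are both constant on $\Sigma$, so $a_i\Lambda_i=\Gamma_i$ on all of $\Sigma$. As $\gamma$ was arbitrary, the induction is complete.

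\smallskip
\emph{Step 4: the elementary factors.} Fix $j$ and omit it from the notation. Put $\psi(\beta):=\phi(\beta^Q)/l$, so that $\psi$ is integer-valued and $\Lambda(\alpha)=\psi(\alpha^l)$. Step~3 says that $\eps\phi(\beta^Q)=\phi(\beta^\eps)$ for all $\beta\in K^*$, whence $\psi(\beta^{\eps Q})=\eps\psi(\beta)$.

If $\eps=1$, put $S:=\prod_\beta(x-\beta)^{\psi(\beta)}$, which lies in $\F_Q(x)$. If $\eps=-1$, then $D:=\prod_{\psi(\beta)>0}(x-\beta)^{\psi(\beta)}$ lies in $\F_{Q^2}[x]$. In this case put $S:=D(x)/D^{(Q)}(1/x)$, where $D^{(Q)}$ is obtained by raising the coefficients of $D$ to the $Q$-th power. In both cases $\ord_\beta S=\psi(\beta)$ on $K^*$, and \eqref{elem} holds.

By \eqref{exact}, the quotient $g/\prod_jS_j(x^{l_j})^{b_j}$ is a monomial $cx^s$. The functions $S_j(x^{l_j})$ have altogether at most $6n<k$ zeros and poles in $K^*$. Evaluating at an element of $\mu_k$ distinct from these shows that $c\in\mu_k$.

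\smallskip
\emph{Step 5: the number of factors.} Suppose that $t\ge2$. By $(*)$ and \eqref{exact}, every coset of $\mu_{l_1}$ contains a point where $\omega=b_1\Lambda_1$. So $|b_1\Lambda_1|\le M(g)$ everywhere. Likewise there is a point where $\Lambda_2\ne0$ and $\omega=b_1\Lambda_1+b_2\Lambda_2$, so $b_2\le2M(g)$. Now \eqref{delta} gives $k\le4l_1^2b_2\le32m^2M(g)$, which proves the last assertion.
\end{proof}

%##################################################################

\section{Proof of Theorem~\ref{redei}}

We pass from $\F_q$ to $\mu_k$ by means of a standard criterion, for which see \cite[Lemma~2.2]{Z}.

\begin{lemma}\label{crit}
If $q-1=dk$, $r>0$ and $h\in\F_q[x]$, then $x^rh(x^d)$ permutes\/ $\F_q$ if and only if $\gcd(r,d)=1$ and $x^rh(x)^d$ permutes $\mu_k$.
\end{lemma}

So we must show that $G$ permutes $\mu_k$ precisely in cases (1)--(4). For odd $p$, let $\lambda$ be the involution $(x+1)/(x-1)$, and put
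\[
T_n:=\lambda\circ x^n\circ\lambda=\frac{(x+1)^n+(x-1)^n}{(x+1)^n-(x-1)^n}.
\]
We will use the identities $\lambda(-x)=1/\lambda(x)$ and $\lambda(1/x)=-\lambda(x)$.

\begin{lemma}\label{special}
Let $Q$ be odd and let $n>0$.
\begin{enumerate}
\item If $k=2(Q\pm1)$, then $T_n$ permutes $\mu_k$ if and only if $\gcd(n,Q^2-1)=1$.
\item If $k=(Q+1)/2$, $u^{Q+1}=-1$ and $\ell(x):=u(x-u)/(x+u)$, then $\ell(x)^2$ permutes $\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part we must decide when $x^n$ permutes $\lambda(\mu_k)$. This set is stable under negation, so $n$ must be odd. The set $\mu_{2Q-2}\cup\{0,\infty\}$ is defined by $x^Q=\pm x$, and $\mu_{2Q+2}$ is defined by $x^Q=\pm1/x$. Hence
\begin{align*}
\lambda(\mu_{2Q-2})&=\bigl(\{0,\infty\}\cup\mu_{Q-1}\cup\mu_{Q+1}\bigr)\setminus\{1,-1\},\\
\lambda(\mu_{2Q+2})&=\{0,\infty\}\cup\{y:y^{Q-1}=-1\}\cup\{y:y^{Q+1}=-1\}.
\end{align*}
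For odd $n$, each of these sets is permuted by $x^n$ exactly when $n$ is coprime to both $Q-1$ and $Q+1$.

The second part is the argument of \cite{TF}. For $\zeta\in\mu_{Q+1}$ we have $\ell(\zeta)^Q=1/\ell(\zeta)$, so $\ell(\zeta)^2\in\mu_k$. Moreover $\ell(\zeta')=-\ell(\zeta)$ only when $\zeta\zeta'=u^2$, and $u^2\notin\mu_k$.
\end{proof}

If $n>1$ and $p\nmid n$, then a generalized R\'edei function of degree $n$ has exactly two critical points. Both have ramification index $n$, and their images are distinct. From now on $\sigma$ denotes $x^{\eps Q}$. Since $\sigma$ has the same ramification index at every point, it permutes the critical points, and the critical values, of any function which commutes with it.

\begin{lemma}\label{type}
Let $G$ be a generalized R\'edei function of degree $n$, with $p\nmid n$, which commutes with $\sigma$. Then $G=\ell_2^{-1}\circ x^n\circ\ell_1$, where $\ell_i\circ\sigma\circ\ell_i^{-1}=x^{\tau Q}$ for $i=1,2$ and some $\tau$. In particular, $G$ has type $(Q,\eps,\tau)$.
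\end{lemma}

\begin{proof}
If $n=1$, take $\ell_1=G$ and $\ell_2=x$. Otherwise the zero and the pole of $\ell_1$ are the critical points of $G$. After rescaling $\ell_1$ and adjusting $\ell_2$, we may assume that $\ell_1$ takes the value $1$ at a point of $\Omega_\eps$. Then $\ell_1\circ\sigma\circ\ell_1^{-1}$ is a degree-one function of $x^Q$ which permutes $\{0,\infty\}$ and fixes $1$, so it equals $x^{\tau Q}$. Since $G$ commutes with $\sigma$, we get
\[
\ell_2\circ\sigma\circ\ell_2^{-1}\circ x^n=x^n\circ x^{\tau Q}=x^{\tau Q}\circ x^n,
\]
which gives the assertion for $\ell_2$.
\end{proof}

\begin{lemma}\label{weil}
Suppose that $Q-\eps=bk$ with $k\ge400b^3$. If $\nu$ is a non-monomial of degree one which commutes with $\sigma$, then $\nu(\zeta)\in\mu_k\setminus\{\zeta\}$ for some $\zeta\in\mu_k$.
\end{lemma}

\begin{proof}
The function $\nu(x^b)$ has a simple zero or pole. So $y^b=\nu(x^b)$ defines an irreducible curve of bidegree $(b,b)$ in $\mathbb P^1\times\mathbb P^1$, whose genus is at most $(b-1)^2$. This curve is stable under $\sigma\times\sigma$. A degree-one change of variable taking three points of $\Omega_\eps$ to $0,1,\infty$ turns $\sigma$ into $x^Q$, and hence makes the curve defined over $\F_Q$. By Weil's bound, its normalization has at least $Q-2b^2\sqrt Q$ points at which $x,y\in\Omega_\eps$. At most $4b$ points have $x$ or $y$ in $\{0,\infty\}$, and at most $2b^2$ points have $x^b$ fixed by $\nu$. Since $\sqrt Q\ge19b^2$, some point remains, and we take $\zeta:=x^b$.
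\end{proof}

\begin{proof}[Proof of Theorem~\ref{redei}]
In cases (1) and (2), $x^n$ permutes $\Omega_\tau$. So $G$ permutes $\Omega_{-1}$ or $\Omega_1$ respectively, and hence permutes $\mu_k$. In case (3) we have $G=vT_n(x/u)^{\pm1}$, and in case (4) we have $G=v(\ell^2)^{n/2}$. By Lemma~\ref{special}, functions of these two shapes permute $\mu_k$ if and only if the stated coprimality condition holds. None of this uses $p\nmid n$ or the bound on $k$.

Conversely, suppose that $G$ permutes $\mu_k$. As $m\le2n$, Theorem~\ref{general} gives
\[
G=cx^sS(x^l)^b
\]
with $c\in\mu_k$ and with $S,b,l,Q,\eps$ as in \eqref{elem}. Thus $l\mid k$, and $G/c$ commutes with $\sigma$. Also $G$ has a zero or pole in $K^*$, and every such zero or pole has multiplicity divisible by $b$.

\smallskip
First assume that $l>1$. We have $G(\zeta x)=\zeta^sG(x)$ for $\zeta\in\mu_l$, so injectivity forces $\gcd(s,l)=1$. The orders of $G$ at $0$ and $\infty$ are congruent to $\pm s$ modulo $l$, so $G$ maps $\{0,\infty\}$ into itself. Since $G$ is not a monomial, it follows that $n>1$ and that some critical point $u$ lies in $K^*$. The group $\mu_l$ permutes the two critical points. Hence $l=2$, the prime $p$ is odd, the critical points are $\pm u$, and $G(-x)=-G(x)$. The critical values $v:=G(u)$ and $-v$ are distinct, so $v\in K^*$. Thus all zeros and poles of $G$ are simple, whence $b=1$ and $k=2(Q-\eps)$.

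The function $G(ux)/v$ fixes its critical points $1$ and $-1$, so its conjugate by $\lambda$ has the form $\kappa x^n$. This conjugate maps $\lambda(\{0,\infty\})=\{1,-1\}$ into itself, so $\kappa=\pm1$ and $G=vT_n(x/u)^{\pm1}$. Finally, $\sigma$ permutes $\{\pm u\}$ and $\{\pm v/c\}$, so $u$ and $v$ lie in $\mu_k$. Therefore (3) holds.

\smallskip
From now on $l=1$. Then $\sigma(c)=c$, so $G$ commutes with $\sigma$, and consequently
\begin{equation}\label{orders}
\ord_{\sigma(\alpha)}G=\eps\cdot\ord_\alpha G\quad\text{ for all }\alpha\in K^*.
\end{equation}
Write $G$ as in Lemma~\ref{type}, and put $e:=\gcd(n,Q-\tau)$. Counting the $n$-th powers in $\Omega_\tau$ gives
\begin{equation}\label{image}
\frac{Q-1}{e}\le|G(\Omega_\eps)|\le2+\frac{Q+1}{e}.
\end{equation}
If $b=1$ then $G(\Omega_\eps)$ contains $\mu_k$, where $k=Q-\eps\ge400$, so $e=1$. Then $G$ permutes $\Omega_\eps$, and hence also $\Omega_\eps\setminus\mu_k$. Therefore (1) or (2) holds.

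\smallskip
Finally assume that $b>1$. Every zero or pole of $G$ in $K^*$ is now a critical point; let $u$ be one of them. Then $b\mid n$ and $M(G)=n$, so $k\ge400b^3$.

Suppose that one of $0$ and $\infty$ is not a critical value. Its $n$ preimages must lie in $\{0,\infty\}$, so $n=b=2$ and $G$ is a constant times $((x-u)^2/x)^{\pm1}$. By \eqref{orders} we have $\eps=1$ and $\sigma(u)=u$, so $u^2\in\mu_k$. But then the identity $G(u^2/x)=G(x)$ contradicts injectivity.

Hence $G$ has a single zero and a single pole, each of multiplicity $n$. In particular $b$ divides $\ord_0G$, so $b\mid s$. Thus $G=c\,(x^{s/b}S)^b$ maps $\Omega_\eps$ into $\mu_k\cup\{0,\infty\}$. By \eqref{image} we get $bk-2\le e(k+2)$, and as $k>2b$ this implies $e\ge b$.

Let $\xi$ be a primitive $e$-th root of unity, and put $\nu:=\ell_1^{-1}\circ\xi x\circ\ell_1$. Then $\nu$ has order $e$, commutes with $\sigma$, fixes both critical points, and satisfies $G\circ\nu=G$. By injectivity and Lemma~\ref{weil}, $\nu$ is a monomial. Since $\nu\ne x$ and $\nu(u)=u$, we must have $\nu=u^2/x$. Hence $e=b=2$, the prime $p$ is odd, and the critical points are $\pm u$. Injectivity also gives $u^2\notin\mu_k$. After replacing $u$ by $-u$ if necessary, we have
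\[
G=v\cdot\left(u\,\frac{x-u}{x+u}\right)^n\quad\text{ with }v\in K^*.
\]
By \eqref{orders}, $\sigma(u)=\eps u$. If $\eps=1$ then $u^2\in\mu_k$, which is false. So $\eps=-1$, which means that $k=(Q+1)/2$ and $u^{Q+1}=-1$. Lemma~\ref{special} now shows that $v\in\mu_k$ and $\gcd(n/2,k)=1$. Therefore (4) holds.
\end{proof}

%##################################################################

\section{Proofs of Corollary~\ref{perms} and Corollary~\ref{explicit}}

\begin{proof}[Proof of Corollary~\ref{perms}]
By Theorem~\ref{general} we may assume that $g=cx^sS(x^l)^b$, with $c\in\mu_k$ and $S(x^l)^b$ elementary. Then $b\mid M(g)$. Put $g_1:=x^sS(x)^{bl}$. We have $g(x)^l=c^lg_1(x^l)$, and $g(\zeta x)=\zeta^sg(x)$ for $\zeta\in\mu_l$. Hence $g$ permutes $\mu_k$ if and only if $\gcd(s,l)=1$ and $g_1$ permutes $\mu_{k/l}$. The map $x^b$ identifies $\mu_{Q-\eps}/\mu_b$ with $\mu_{k/l}$, and $g_1(x^b)=(x^sS(x^b)^l)^b$. The result follows.
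\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
We apply Lemma~\ref{crit} with $q=Q^2$. For the first item take $d=(Q-1)/2$, $k=2Q+2$ and $h=D^2$, where $D:=(x+1)^n-(x-1)^n$. The polynomial $D$ is even, and each $\zeta\in\mu_k$ satisfies $\zeta^Q=\pm1/\zeta$. So
\[
D(\zeta)^Q=D(1/\zeta)=\zeta^{-n}\bigl((\zeta+1)^n+(\zeta-1)^n\bigr).
\]
The numerator and denominator of $T_n$ have no common root, so $D(\zeta)\ne0$ and $\zeta^rh(\zeta)^d=T_n(\zeta)$. Since $r$ is odd, the assertion follows from the first part of Lemma~\ref{special}.

For the second item take $d=2Q-2$, $k=(Q+1)/2$ and $h=(x+u)^n$. With $\ell$ as in Lemma~\ref{special}, each $\zeta\in\mu_k$ satisfies $(\zeta+u)^{Q-1}=-\ell(\zeta)/(u^2\zeta)$. Thus $\zeta^rh(\zeta)^d=u^{-4n}\ell(\zeta)^{2n}$. Since $u^4\in\mu_k$, this map permutes $\mu_k$ exactly when $\gcd(n,k)=1$.
\end{proof}

%##################################################################

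\section{The bounds on $k$}

We end by showing that neither bound in Theorem~\ref{general} can be lowered by more than a constant factor. The first example uses the familiar identification of $\mu_{p^2+p+1}$ with the projective plane over $\F_p$; see for instance \cite{LW}. It also shows that the exponent $2$ in Corollary~\ref{perms} is optimal.

\begin{prop}
Let $p\ge19$, $n:=p+1$ and $k:=p^2+p+1=n^2-n+1$. Then
\[
g:=\frac{x^{p+1}+2x+1}{x^{p+1}+x+2}
\]
permutes $\mu_k$ and has $M(g)=1$, but $g$ does not have the form given in Theorem~\ref{general}.
\end{prop}

\begin{proof}
The map $L(y):=2y+y^p+y^{p^2}$ is the identity plus the trace. So it is an $\F_p$-linear bijection of $\F_{p^3}$, and it permutes $\F_{p^3}^*/\F_p^*$. The map $y^{p-1}$ identifies this group with $\mu_k$, and $L(y)^{p-1}=g(y^{p-1})$ for $y\in\F_{p^3}^*$. Hence $g$ permutes $\mu_k$. The numerator and denominator of $g$ are coprime and separable, so $M(g)=1$.

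Now suppose that $bk=l(Q-\eps)$ with $\gcd(b,l)=1$ and $bl\le6n$. Then $Q<p^4$, and $k/l$ is a common divisor of $k$ and $Q-\eps$ which exceeds $p/6>3$. But the greatest common divisor of $k$ with any one of $p\pm1$, $p^2\pm1$ and $p^3+1$ is at most $3$. So $Q-\eps=p^3-1$, and $p-1$ divides $b$. If $g$ had the form in Theorem~\ref{general}, then $p-1$ would divide $M(g)$, which is false.
\end{proof}

\begin{remark}
Products of several elementary functions do occur. Let $p\ge5$ and $p+1=bl$ with $b,l\ge2$, and put $k:=l(p-1)$. Choose $\alpha\in\F_{p^2}\setminus\F_p$ and $\beta\in\F_{p^2}^*\setminus\mu_k$ with $\beta^l\notin\{\alpha,\alpha^p\}$. Then
\[
g:=(x^l-\alpha)(x^l-\alpha^p)(x-\beta)^b
\]
maps $\mu_k$ into itself. Here $m=2l+1$, $n=2l+b$ and $M(g)=b$. So $k\ge m^2M(g)/13$, and $k\ge200mn$ once $b$ and $l$ are both large. Suppose that $g$ were a monomial times a single elementary function $S(x^{l'})^{b'}$. The simple roots of $g$ would force $b'=1$, and its unique multiple root would force $l'=1$. Then $k=Q\pm1$, which is impossible because $p+1<k<p^2-1$.
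\end{remark}

\begin{remark}
Theorem~\ref{redei} also needs some bound on $n$ in terms of $k$. Indeed, for every degree-one $\ell\in\F_q(x)$, the R\'edei function $\ell^{-1}\circ x^{2q-1}\circ\ell$ fixes $\F_q$ pointwise, and so permutes every subgroup of $\F_q^*$. We leave open whether a hypothesis of the form $k\gg n$ suffices.
\end{remark}

\end{document}
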